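\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\arrow}{\longrightarrow}

\newtheoremstyle{colon}{\bigskipamount}{\bigskipamount}{\normalfont}%
  {\parindent}{\bfseries}{:}{.6em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\par{\bf Proof:}\ \ignorespaces}%
  {\unskip\ \rule{4pt}{4pt}\par\bigskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf HKT-metrics on hyperholomorphic bundles\\[3mm]
and the tautological section}\\[4mm]
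Claude. Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.12\linewidth}
\begin{minipage}[t]{0.7\linewidth}
{\bf Abstract}\\
We give a short proof of Verbitsky's theorem on hyperholomorphic
$Sp(n)$-bundles over HKT-manifolds: the total space is HKT, and so is
the quotient of the space of non-zero vectors by a dilation. Every
section $s$ of such a bundle defines a $(2,0)$-form
$\sigma(\partial s,\partial s)$, where $\sigma$ is the symplectic form
of the fibers. This form is $\partial$-closed because $\partial^2s=0$.
The tautological section $v$ gives the metric on the total space, and
the unit section $v/|v|$ gives the metric on the quotient.
\end{minipage}
}

{\small\tableofcontents}

\section{Introduction}

HKT-geometry (``hyperk\"ahler geometry with torsion'') comes from the
work of Howe and Papadopoulos on supersymmetric sigma models
(\cite{HP}). We use its description by differential forms, which is due
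to Grantcharov and Poon (\cite{GP}) and is taken as the definition in
\cite{V}.

A {\bf quaternionic Hermitian space} is a Euclidean space $(V,g)$ with
orthogonal complex structures $I,J,K$ such that $IJ=-JI=K$. Its
{\bf canonical form} is the 2-form
\begin{equation}\label{canonical}
 (a,b)\longmapsto g(Ja,b)+\ii g(Ka,b).
\end{equation}
It is $\C$-bilinear on $(V,I)$, since $JI=-K$ and $KI=J$.

A manifold is {\bf hypercomplex} if it carries integrable complex
structures $I,J,K$ with $IJ=-JI=K$. A metric which makes all its tangent
spaces quaternionic Hermitian has a canonical $(2,0)$-form $\Omega$,
given by \eqref{canonical}. The metric is called {\bf HKT} if
\[
 \partial\Omega=0.
\]
Unless we say otherwise, Hodge types and $\partial$ refer to $I$.

In \cite{V}, Verbitsky found a large family of compact HKT-manifolds,
fibered in Hopf manifolds. The model case is the following.

\begin{theorem}\label{intro}
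(\cite{V}, Theorem 1.1)
Let $T^\circ M$ be the complement of the zero section in the tangent
bundle of a hyperk\"ahler manifold $M$. For every real $q\neq0,\pm1$,
the quotient of $T^\circ M$ by the dilation $x\mapsto qx$ carries a
natural HKT-structure.
\end{theorem}

\begin{pf}
Apply Theorem \ref{quotient} to Example \ref{tangent}.
\end{pf}

Verbitsky's general result allows any HKT-manifold as the base, and any
$\HH$-hyperholomorphic bundle $B$ in place of $TM$. It also gives an
HKT-metric on the whole total space $\Tot B$ (\cite{V}, Theorems 7.2
and 8.1). We prove both statements in this generality (Theorems
\ref{total} and \ref{quotient}).

The proof in \cite{V} uses the potentials $|v|^2$ and $\log|v|^2$. It
relies on the quaternionic Dolbeault bicomplex and its $SU(2)$-action,
on a curvature formula for $\partial\bar\partial|v|^2$, on the
correspondence between metrics and $q$-positive forms, and on a
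positivity estimate. None of these is needed here. We write the vertical
part of $\Omega$ as the square of the first derivative of a section.
Such a square is always $\partial$-closed (Lemma \ref{square}), and one
recognizes the metric by computing the determinant of a diagonal
$2\times2$ matrix. Apart from the basic calculus of connections, the
only result we quote is the Newlander--Nirenberg theorem.

\bigskip

The metrics themselves are those of \cite{V} (Remark \ref{same}). On
each Hopf fiber, the second one is, up to scale, the metric which Ornea,
Poon and Swann attach to a locally conformally hyperk\"ahler manifold;
the factor $\frac12$ in \eqref{hopfmetric} appears in \cite{OPS},
Theorem 14. The observation that terms of type $(1,1)$ cannot contribute
to $\partial\Omega$ was used by Grantcharov and Poon for nilmanifolds
and for twists by $U(1)$-instantons (\cite{GP}, Sections 3.2 and 3.3;
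see \cite{S} for twists by tori). A left-invariant version of Theorem
\ref{total}, for flat bundles, was obtained by a Lie algebra computation
in \cite{BF}. The proof of integrability in Claim \ref{hypercomplex} is
the standard one, as in \cite{AHS}. What we add is the use of Lemma
\ref{square} for both metrics, and in particular its application to the
unit section.

\section{The $(2,0)$-form of a section}

Let $(E,\nabla)$ be a complex vector bundle with connection over a
complex manifold $X$. The covariant exterior derivative on $E$-valued
forms splits by type, $d^\nabla=\partial+\bar\partial$. For a section
$s$, the form $\partial s$ is the $\C$-linear part of
$\nabla s:\ TX\arrow E$.

\begin{lemma}\label{square}
Assume that the curvature $\Theta$ of $\nabla$ has type $(1,1)$, and let
$\sigma$ be a parallel $\C$-bilinear skew-symmetric form on $E$. Then,
for every smooth section $s$ of $E$, the $(2,0)$-form
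\[
 \eta_s(x,y):=\sigma\big(\partial s(x),\partial s(y)\big)
\]
is $\partial$-closed.
\end{lemma}

\begin{pf}
The form $\partial^2s$ is the $(2,0)$-part of $(d^\nabla)^2s=\Theta s$,
so it vanishes. Since $2\eta_s=\sigma(\partial s\wedge\partial s)$ and
$\sigma$ is parallel, the Leibniz rule gives
$2\,\partial\eta_s=\sigma(\partial^2s\wedge\partial s)
-\sigma(\partial s\wedge\partial^2s)=0$.
\end{pf}

\section{$\HH$-hyperholomorphic bundles and their total spaces}

\begin{definition}
Let $M$ be a hypercomplex manifold, and $(B,g_B,I,J,K)$ a bundle of
quaternionic Hermitian spaces on $M$, with a connection $\nabla$
preserving $g_B,I,J,K$. Following \cite{V}, we call $B$
{\bf $\HH$-hyperholomorphic} if the curvature $\Theta$ of $\nabla$ has
type $(1,1)$ for each of the complex structures $I,J,K$ of
$M$.\footnote{The first condition says that the holonomy lies in
$Sp(n)$. In \cite{V} it is also phrased as the existence of a parallel
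complex symplectic form $\sigma_0$ on a Hermitian bundle $(B,g_B,I)$. To
recover $J$, write $\operatorname{Re}\sigma_0=g_B(S\cdot,\cdot)$. The
operator $S$ is parallel, invertible, skew-adjoint and anticommutes with
$I$, so one can take $J=S(-S^2)^{-1/2}$ and $K=IJ$.}
\end{definition}

\begin{example}\label{tangent}
Let $M$ be hyperk\"ahler, that is, K\"ahler for each of $I,J,K$. The
Levi-Civita connection of a K\"ahler metric preserves the complex
structure and has curvature of type $(1,1)$. Hence it makes $TM$ an
$\HH$-hyperholomorphic bundle.
\end{example}

Let $B$ be $\HH$-hyperholomorphic, and $\pi:\ \Tot B\arrow M$ the
projection. We give $\pi^*B$ the pulled back connection, metric and
quaternionic action. This bundle has the {\bf tautological section} $v$,
whose value at a point $b\in\Tot B$ is $b$. Put
\[
 \theta:=\nabla v.
\]
On vectors tangent to a fiber of $\pi$, the form $\theta$ is the
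identity. Therefore
\begin{equation}\label{splitting}
 (d\pi,\theta):\ T\Tot B\arrow\pi^*TM\oplus\pi^*B
\end{equation}
is an isomorphism; it is the usual splitting into horizontal and
vertical parts. The operators $I,J,K$ act on both summands, and we
transfer them to $T\Tot B$. By construction, $d\pi$ and $\theta$ commute
with $I,J,K$.

\begin{claim}\label{hypercomplex}
The operators $I,J,K$ on $\Tot B$ are integrable, so $\Tot B$ is
hypercomplex.
\end{claim}

\begin{pf}
Fix $L\in\{I,J,K\}$; in this proof, types refer to $L$. By the
Newlander--Nirenberg theorem (\cite{NN}), $L$ is integrable if the
$(1,0)$-forms are locally spanned by forms whose differentials have no
$(0,2)$-part.

Choose holomorphic coordinates $z_j$ on $(M,L)$ and a smooth local frame
of the complex bundle $(B,L)$. Let $\alpha$ be the pulled back
connection matrix, so that $\theta=dv+\alpha v$. By \eqref{splitting},
the $(1,0)$-forms on $\Tot B$ are spanned by the closed forms
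$\pi^*dz_j$ and the components of $\theta$. Finally,
\[
 d\theta=(\pi^*\Theta)v-\alpha\wedge\theta
\]
has no $(0,2)$-part, because $\pi^*\Theta$ has type $(1,1)$ and $\theta$
has type $(1,0)$.
\end{pf}

This is the hypercomplex structure considered in \cite{V}. Indeed, in a
holomorphic frame of $(B,L)$ the matrix $\alpha$ has type $(1,0)$. Hence
so does $dv=\theta-\alpha v$, and the fiber coordinates are holomorphic.

\section{The natural metric on $\Tot B$}

From now on, $(M,g_M)$ is an HKT-manifold with canonical form
$\Omega_M$, and $B$ is an $\HH$-hyperholomorphic bundle on $M$. Denote
by $\sigma$ the canonical form \eqref{canonical} of the fibers of
$\pi^*B$. It is parallel. Since $\pi$ is holomorphic, the curvature of
$\pi^*B$ has type $(1,1)$, and $\partial\pi^*\Omega_M=0$. Lemma
\ref{square}, applied to $E=(\pi^*B,I)$, now shows that
\begin{equation}\label{closed}
 \partial(\pi^*\Omega_M+\eta_s)=0
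\end{equation}
for every section $s$ of $\pi^*B$ over an open subset of $\Tot B$.

\begin{theorem}\label{total}
The natural metric $g=\pi^*g_M+|\theta|^2$ on $\Tot B$ is HKT.
\end{theorem}

\begin{pf}
Under \eqref{splitting}, $g$ is the orthogonal sum of $g_M$ and $g_B$.
It is therefore quaternionic Hermitian, with canonical form
$\pi^*\Omega_M+\sigma(\theta\,\cdot,\theta\,\cdot)$. As
$\nabla v=\theta$ commutes with $I$, we have $\partial v=\theta$. So the
canonical form is $\pi^*\Omega_M+\eta_v$, and \eqref{closed} applies.
\end{pf}

\section{Compact HKT-manifolds and the unit section}

Let $\Tot^\circ B\subset\Tot B$ be the set where $v\neq0$. Over this
set, $\pi^*B$ is an orthogonal sum of two quaternionic subbundles,
\begin{equation}\label{line}
 \pi^*B=\HH v\oplus(\HH v)^\bot.
\end{equation}
We write $a=a'+a''$ for the corresponding decomposition of a vector, and
define
\begin{equation}\label{hopfmetric}
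 \widetilde g:=\pi^*g_M+
 \frac{\frac12|\theta'|^2+|\theta''|^2}{|v|^2}.
\end{equation}

\begin{theorem}\label{quotient}
Let $B$ be an $\HH$-hyperholomorphic bundle over an HKT-manifold $M$.
Then $\widetilde g$ is an HKT-metric on $\Tot^\circ B$. For every real
$q\neq0,\pm1$, this HKT-structure descends to the quotient of
$\Tot^\circ B$ by the dilation $\rho_q(b)=qb$. The quotient is compact
whenever $M$ is.
\end{theorem}

\begin{pf}
The metric $\widetilde g$ is an orthogonal sum of quaternionic Hermitian
metrics on $\pi^*TM$, $\HH v$ and $(\HH v)^\bot$. We show that its
canonical form is $\pi^*\Omega_M+\eta_u$, where $u:=v/|v|$ is the
{\bf unit section}.

Let $\langle a,b\rangle=g_B(a,b)+\ii g_B(a,Ib)$ be the Hermitian product
of $(\pi^*B,I)$; it is $\C$-linear in $a$. The $(1,0)$-part of
$d|v|^2=\langle\theta,v\rangle+\langle v,\theta\rangle$ is
$\langle\theta,v\rangle$. Hence
\[
 \partial u=\frac{\theta}{|v|}-\frac{\langle\theta,v\rangle\,v}{2|v|^3}
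 =\frac{A\theta}{|v|},
 \qquad\text{where}\quad Aa:=a-\tfrac12\langle a,u\rangle u.
\]
The operator $A$ is the identity on $(\HH v)^\bot$. On the complex plane
$\HH v$, in the unitary basis $u,Ju$, it is
$\operatorname{diag}(\frac12,1)$, so it multiplies the 2-form $\sigma$
on this plane by the determinant $\frac12$. The summands of \eqref{line}
are $\sigma$-orthogonal, by \eqref{canonical}. Therefore
\[
 \eta_u(x,y)=\frac{\sigma(A\theta x,A\theta y)}{|v|^2}
 =\frac{\frac12\,\sigma(\theta'x,\theta'y)
        +\sigma(\theta''x,\theta''y)}{|v|^2}.
\]
This is the canonical form of the second term of \eqref{hopfmetric}. By
\eqref{closed}, $\widetilde g$ is HKT.

The dilation $\rho_q$ satisfies $\pi\circ\rho_q=\pi$ and
$\rho_q^*v=qv$, whence $\rho_q^*\theta=q\theta$. As $q$ is real,
$\rho_q$ preserves $I,J,K$, the splitting \eqref{line} and the metric
\eqref{hopfmetric}. It shifts the function $\log|v|$ by $\log|q|\neq0$,
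so it generates a free and properly discontinuous action of $\Z$. The
quotient is thus an HKT-manifold. It is the image of the set where $|v|$
lies in the closed interval between $1$ and $|q|$, and this set is
compact if $M$ is.
\end{pf}

\begin{remark}\label{same}
To compare with \cite{V}, put $\partial_Jf=-\bar\partial f\circ J$ for a
function $f$. Then
$\partial_J|v|^2=-\langle v,J\theta\rangle=\sigma(v,\partial v)$, and
$\partial_J\log|v|^2=\sigma(u,\partial u)$ because $\sigma(u,u)=0$.
Applying $\partial$, we find
\[
 \partial\partial_J|v|^2=2\eta_v,\qquad
 \partial\partial_J\log|v|^2=2\eta_u.
\]
Thus $\eta_v$ and $\eta_u$ agree, up to a normalizing constant, with the
forms which Verbitsky obtains from potentials.
\end{remark}

\end{document}
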